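\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Drawing the Line Between Treewidth and Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mm}{\operatorname{mm}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\smw}{\operatorname{smw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\rmc}{\operatorname{rm}}
\newcommand{\rmw}{\operatorname{rmw}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\MC}{\textsc{MaxCut}}
\newcommand{\GC}{\textsc{Graph Coloring}}
\newcommand{\HC}{\textsc{Hamiltonian Cycle}}
\newcommand{\EDS}{\textsc{Edge Dominating Set}}
\newcommand{\QS}{\textsc{Quadratic Selection}}

\begin{document}
\maketitle

\begin{abstract}
The problems \MC, \GC, \HC{} and \EDS{} are FPT parameterized by treewidth and W[1]-hard parameterized by clique-width. S\ae{}ther and Telle showed that all four remain FPT for the intermediate parameter sm-width. We determine how far one can go in this direction.

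For each $r$ we define a parameter $\rmw_r$ by branch decompositions in which every cut has rank at most $r$ once a few vertices are deleted. These parameters generalize both sm-width and the $\mathcal R_c$-treewidth of Eiben et al. The four problems are FPT for each of them, with a dependence on the parameter that is optimal under ETH. Conversely, take any width parameter whose cut function depends only on the crossing edges and is monotone under vertex deletion. Either some $\rmw_r$ is at least as strong, or \MC{} is W[1]-hard. We also settle two questions on modular-width: for that parameter \MC{} is W[1]-hard and \EDS{} is FPT.
\end{abstract}

\section{Introduction}

Treewidth and clique-width trade generality against tractability. Every class of bounded treewidth has bounded clique-width, and so do many dense classes. On the other hand \MC, \GC, \HC{} and \EDS, which are fixed parameter tractable (FPT) parameterized by treewidth, are W[1]-hard parameterized by clique-width \cite{FGLS10,FGLS14}. S\ae{}ther and Telle \cite{ST} looked for a parameter between the two that keeps these four problems FPT. They found one, sm-width, defined by branch decompositions in which every cut either is a split or has no large matching. Can more general cuts be allowed? If so, exactly which ones? We answer both questions. One can allow a part of constant rank together with arbitrary edges at a few vertices, and nothing beyond that.

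We first review earlier work. Call a parameter $y$ \emph{at least as strong} as a parameter $x$ if $y$ is bounded by a function of $x$. For graphs of sm-width $k$, the algorithms of \cite{ST} use a decomposition of width $O(k^2)$. S\ae{}ther \cite{Sae} improved this to $O(k)$, and obtained running times $2^{O(k\log k)}n^{O(1)}$ for \GC{} and $2^{O(k)}n^{O(1)}$ for the other three problems. Eiben, Ganian, Hamm and Kwon \cite{EGHK} introduced $\mathcal R_c$-treewidth, which allows pieces of rank-width at most $c$ to be attached to a graph of small treewidth. They showed that it is incomparable with sm-width, and that \MC, \GC{} and \HC{} are FPT for it. For variants of modular treewidth, Bla\v{z}ej et al.\ \cite{BJRS} proved three of the four problems W[1]-hard. For modular-width, Gajarsk\'y, Lampis and Ordyniak \cite{GLO} showed that \GC{} and \HC{} are FPT and left the other two problems open; see also \cite{ST,LL}. Finally, Eiben et al.\ \cite{EGHJK} used Ramsey's theorem to classify a family of cut functions by the strength of the resulting parameters. Our classification also starts from Ramsey's theorem, but it concerns the complexity of problems.

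In Section~\ref{sec:prelim} we define the \emph{rank-matching-width} $\rmw_r(G)$. It is the least $k$ for which $G$ has a branch decomposition where each cut has rank at most $r$ after deleting at most $k$ vertices. We show that charging for deleted vertices and for rank at the same time gives a submodular function. In Section~\ref{sec:dec} this yields decompositions that are within a constant factor of optimal in both $r$ and $k$. In Section~\ref{sec:dp} we solve the four problems with the same dependence on $k$ as for treewidth (Theorem~\ref{thm:alg}). In particular, \MC{} takes time $2^{O(k)}n^{O(r)}$, and both exponents are optimal under the Exponential Time Hypothesis (ETH). Section~\ref{sec:classes} shows that these results cover sm-width and $\mathcal R_c$-treewidth.

In Section~\ref{sec:dich} we prove the converse (Theorem~\ref{thm:dich}). Consider any width parameter whose cut function depends only on the crossing edges and does not increase when vertices are deleted. Assuming FPT $\neq$ W[1], the four problems are all FPT for this parameter if and only if some $\rmw_r$ is at least as strong. The same section settles the two questions on modular-width. Section~\ref{sec:concl} lists what remains open.

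\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The input graph is $G=(V,E)$, with $n=|V|\ge3$, and $\co A=V\setminus A$. For disjoint $A,B\subseteq V$ we write $G[A,B]$ for the bipartite graph with sides $A,B$ and the edges of $G$ between them. A \emph{biclique} is a complete bipartite graph. Two vertices are \emph{twins} if they have the same open neighborhood, and a \emph{blow-up} of a graph replaces each vertex by a set of twins. A \emph{module} is a set of vertices that all have the same neighbors outside the set.

A \emph{branch decomposition} of $G$ is a rooted binary tree with leaf set $V$. A node $t$ induces the \emph{cut} $G[A_t,\co{A_t}]$, where $A_t$ is the set of leaves below $t$. The \emph{caterpillar} of an ordering is the decomposition whose sets $A_t$ are the singletons and the prefixes. For a symmetric function $f$ on subsets of $V$, the \emph{$f$-width} of a decomposition is $\max_t f(A_t)$. The $f$-width of $G$ is the minimum over all decompositions.

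A \emph{cut measure} is a function $\phi$ from bipartite graphs to $\mathbb N$ that
\begin{itemize}
\item is invariant under isomorphism, exchanging the two sides, and adding isolated vertices, and
\item does not increase when a vertex is deleted.
\end{itemize}
The \emph{$\phi$-width} is obtained from $f(A)=\phi(G[A,\co A])$. Examples are the size $\mm$ of a maximum matching, the size of a maximum induced matching, and the rank over any field. Another is the function $\sm$ defining the sm-width $\smw$, which is $1$ when the edges form a nonempty biclique and equals $\mm$ otherwise.

The \emph{rank} of a bipartite graph will mean the rank of its biadjacency matrix over $\mathbb Q$, as in \cite{OSV}. We write $\rho(A,B)$ for the rank of $G[A,B]$. Over any field, a 0/1 matrix of rank $r$ has at most $2^r$ distinct rows. For $r\ge0$ define the cut measure
\[
\rmc_r(H)=\min\{\,|X| : H-X \text{ has rank at most } r\,\},
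\]
and let $\rmw_r(G)$ be the $\rmc_r$-width of $G$. By K\H{o}nig's theorem, $\rmc_0=\mm$.

A cut measure need not be computable, so we do not require computability of the function $f$ in an FPT running time $f(k)n^{O(1)}$. Accordingly, FPT $\ne$ W[1] means that \textsc{Multicolored Clique} has no such algorithm. All our reductions run in polynomial time.

\begin{theorem}[\cite{OS}]\label{thm:os}
Let $f:2^V\to\mathbb N$ be symmetric, submodular and computable in polynomial time, with $f(\emptyset)=0$ and $f(\{v\})\le1$ for all $v$. Given $w$, in time $2^{O(w)}n^{O(1)}$ one can find a branch decomposition of $f$-width at most $3w+1$, or conclude that the $f$-width exceeds $w$.
\end{theorem}

We apply this theorem to a penalized version of $\rmc_r$. Fix an integer $\lambda\ge1$. A \emph{pair for $A$} is a pair $(P,Q)$ with $P\subseteq A$ and $Q\subseteq\co A$, and its \emph{cost} is
\[
c(P,Q)=n-|P|-|Q|+\lambda\,\rho(P,Q).
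\]
Let $f_\lambda(A)$ be the least cost of a pair for $A$, and call the pairs attaining it \emph{optimal}. For $\lambda\ge n$ we have $f_\lambda=\mm$, so the next theorem extends the submodularity of $\mm$ proved in \cite{ST}.

\begin{theorem}\label{thm:sub}
The function $f_\lambda$ satisfies the hypotheses of Theorem~\ref{thm:os}. Moreover, for each $A$ we can find in polynomial time an optimal pair $(P_A,Q_A)$ such that $P_A\subseteq P$ and $Q_A\supseteq Q$ for every optimal pair $(P,Q)$ for $A$.
\end{theorem}

\begin{proof}
The ranks of the submatrices of any matrix satisfy the following inequality with $\rho$ in place of $c$; see \cite{OS}. The other terms of $c$ satisfy it with equality. Hence
\begin{equation}\label{eq:uncross}
c(P\cap P',Q\cup Q')+c(P\cup P',Q\cap Q')\le c(P,Q)+c(P',Q').
\end{equation}
If $(P,Q)$ and $(P',Q')$ are optimal pairs for $A$ and $A'$, the left side involves pairs for $A\cap A'$ and $A\cup A'$. So $f_\lambda$ is submodular. It is clearly symmetric, and the pair $(\emptyset,\co A)$ shows that $f_\lambda(A)\le|A|$.

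For fixed $A$, the function $Z\mapsto c(Z\cap A,\co A\setminus Z)$ is submodular by \eqref{eq:uncross}. It therefore has a unique inclusion-minimal minimizer, which can be found in polynomial time \cite{GLS}. This minimizer gives $(P_A,Q_A)$.
\end{proof}

\section{Computing an approximate decomposition}\label{sec:dec}

The vertices deleted at different cuts of a branch decomposition may be unrelated, which is inconvenient for dynamic programming. We compute a more coherent object. An \emph{$(r,k)$-decomposition} is a rooted binary tree with $n$ leaves, together with a partition $(P_t,X_t,Q_t)$ of $V$ for each node $t$, such that:
\begin{enumerate}
\item[(D1)] $|X_t|\le k$ and $\rho(P_t,Q_t)\le r$;
\item[(D2)] $P_t=V$ at the root, and $|P_t|\le1$ at each leaf;
\item[(D3)] if $t$ has children $a,b$, then $P_a\subseteq P_t\cap Q_b$, $P_b\subseteq P_t\cap Q_a$ and $Q_t\subseteq Q_a\cap Q_b$, and the \emph{bag} $B_t=V\setminus(P_a\cup P_b\cup Q_t)$ has size at most $3k$.
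\end{enumerate}
It follows that $B_t$ contains $X_a$, $X_b$ and $X_t$. The algorithm first finds a branch decomposition of small $f_\lambda$-width, and then takes the pair $(P_A,Q_A)$ at each cut.

\begin{lemma}\label{lem:nest}
If $A\subseteq B$ and $(P,Q)$ is any optimal pair for $B$, then $P_A\subseteq P$ and $Q_A\supseteq Q$.
\end{lemma}

\begin{proof}
The pair $(P_A\cap P,Q_A\cup Q)$ is a pair for $A$, and $(P_A\cup P,Q_A\cap Q)$ is a pair for $B$. By \eqref{eq:uncross} their costs sum to at most $f_\lambda(A)+f_\lambda(B)$, so both are optimal. The choice of $(P_A,Q_A)$ now gives $P_A\subseteq P_A\cap P$ and $Q_A\supseteq Q_A\cup Q$.
\end{proof}

\begin{theorem}\label{thm:dec}
Given $G$ and $r,k\ge1$, in time $2^{O(k+r)}n^{O(1)}$ we can find a $(6r+1,\,6k+3r+1)$-decomposition or conclude that $\rmw_r(G)>k$.
\end{theorem}

\begin{proof}
Put $\lambda=\lceil k/r\rceil$ and $w=k+\lambda r\le2k+r$. If $\rmw_r(G)\le k$, then $G$ has $f_\lambda$-width at most $w$. So by Theorems~\ref{thm:os} and~\ref{thm:sub} we may assume that we have a branch decomposition of $f_\lambda$-width at most $3w+1$. Let $(P_t,Q_t)=(P_{A_t},Q_{A_t})$, and let $X_t$ consist of the remaining vertices. Then
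\[
|X_t|\le3w+1\le6k+3r+1
\quad\text{and}\quad
\rho(P_t,Q_t)\le(3w+1)/\lambda\le6r+1.
\]
This is (D1), and (D2) is immediate.

Let $t$ have children $a,b$. Lemma~\ref{lem:nest} for $A_a\subseteq A_t$ gives $P_a\subseteq P_t$ and $Q_t\subseteq Q_a$. Since $(Q_b,P_b)$ is optimal for $\co{A_b}\supseteq A_a$, the lemma also gives $P_a\subseteq Q_b$. The same holds with $a$ and $b$ exchanged. Finally, a vertex of $B_t$ lies in $X_a$, $X_b$ or $X_t$ according as it lies in $A_a$, $A_b$ or $\co{A_t}$. This proves (D3).
\end{proof}

The loss in the rank can be avoided at a higher cost in $k$. Taking $\lambda=k+1$ and using the exact algorithm of Korhonen and Oum \cite{KO} in place of Theorem~\ref{thm:os}, we get an $(r,(k+1)(r+1))$-decomposition in time $2^{O(k^2r^2)}n^{O(1)}$.

\section{Dynamic programming parameterized by rank-matching-width}\label{sec:dp}

In this section an $(r,k)$-decomposition with $r\ge1$ and $k\ge2$ is given. We treat the vertices of $X_t$ individually, as for treewidth, and count the vertices of $P_t$ by neighborhood, as for clique-width \cite{KR,FGLS14}. As in \cite{ST}, we store actual partial solutions and repeatedly trim the stored family. \MC{} is solved directly on the decomposition. For the other three problems we first break it into small steps.

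A \emph{stage} is a triple $(P,X,D)$, where $P,X\subseteq V$ are disjoint and $D\subseteq E(G[P\cup X])$. Its \emph{classes} are the maximal subsets of $P$ that consist of twins of $G-D$. Its \emph{cells} are the classes and the singletons of $X$. Thus
\begin{equation}\label{eq:twin}
\text{if } uv\in E\setminus D \text{ and } u,u' \text{ lie in the same cell, then } u'v\in E\setminus D.
\end{equation}
Stages are built from $(\emptyset,\emptyset,\emptyset)$ by four operations:
\begin{itemize}
\item \emph{introduce} a vertex outside $P\cup X$ into $X$;
\item \emph{add} an edge of $G[P\cup X]$ to $D$;
\item \emph{forget} a vertex, moving it from $X$ to $P$;
\item \emph{join} $(P_1,X,D_1)$ and $(P_2,X,D_2)$, where $P_1\cap P_2=\emptyset$ and $D_1\cap D_2=\emptyset$, into $(P_1\cup P_2,X,D_1\cup D_2)$.
\end{itemize}

\begin{lemma}\label{lem:stages}
In polynomial time we can find a tree of operations building $(V,\emptyset,E)$ in which every stage has $|X|\le3k$ and at most $d=2^{r+1}+3$ classes.
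\end{lemma}

\begin{proof}
Let $D_t$ be the set of edges with one end in $P_t$ and the other in $P_t\cup X_t$. We build the stages $(P_t,X_t,D_t)$ from the leaves up. Each has at most $2^r$ classes by (D1). At a leaf, introduce $P_t\cup X_t$, add $D_t$ and forget $P_t$.

Let $t$ have children $a,b$. At both children introduce the missing vertices of $B_t$, and then join. This is allowed since $P_a\subseteq Q_b$, and it gives at most $2^{r+1}$ classes. By \eqref{eq:twin}, the missing edges of $D_t$ with an end in $P_a\cup P_b$ split into bicliques $I\times J$, where $I$ and $J$ are cells of the joined stage. Add these bicliques one after the other, each in lexicographic order. While one is being added, $I$ falls into at most three sets of twins: the finished vertices, the current vertex, and the rest. The cell $J$ falls into at most two, and the other cells are unaffected. So there are at most $d$ classes.

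Next add the missing edges of $D_t$ inside $B_t$, which changes no class. Finally forget $B_t\setminus X_t$. During this last phase $D=D_t$ and $P\subseteq P_t$, so there are at most $2^r$ classes.
\end{proof}

For each of the three problems, a solution consists of data on the vertices and edges of $G$. Its \emph{trace} at a stage is the data on $P\cup X$ and $D$, and is a partial solution in a sense specified below. Two solutions \emph{agree away from} the stage if they have the same data on $V\setminus P$ and on the edges of $E\setminus D$ with no end in $P$. A family of partial solutions is \emph{good} if every solution agrees away from the stage with a solution of the same value whose trace is in the family.

We compute a good family at every stage. After introducing a vertex or adding an edge, the \emph{candidates} are all partial solutions that extend a stored one. After forgetting, they are the stored ones. After a join, they are all partial solutions that are unions of two stored ones agreeing on $X$.

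The candidates form a good family. For the unary operations this holds because $P$ and $D$ only grow. For a join, apply goodness at the first child and then at the second. The second replacement preserves the first trace, because $P_2$ is disjoint from $P_1\cup X$ and $D_2$ is disjoint from $D_1$. It remains, for each problem, to trim the candidates to a small good family.

\subsection{Maximum Cut}

\begin{lemma}\label{lem:mc}
\MC{} can be solved in time $2^{O(k)}n^{O(r)}$.
\end{lemma}

\begin{proof}
The \emph{signature} of $S\subseteq P_t\cup X_t$ consists of $S\cap X_t$ and the vector $(|N(q)\cap S\cap P_t|)_{q\in Q_t}$. This vector lies in the row space of a matrix of rank at most $r$, so it is determined by at most $r$ fixed coordinates. Hence there are at most $2^k(n+1)^r$ signatures.

At a leaf the candidates are all subsets of $P_t\cup X_t$. At a node with children $a,b$ they are the sets $(S_a\cap P_a)\cup(S_b\cap P_b)\cup Y$, with $S_a,S_b$ stored at the children and $Y\subseteq B_t$. For each signature we store a candidate that cuts the most edges of $G[P_t\cup X_t]$.

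We claim that any $S\subseteq V$ can be changed inside $P_t$, without decreasing its cut, so that $S\setminus Q_t$ is stored at $t$. By induction we can change it inside $P_a$, and then inside $P_b$, so that $S\setminus Q_t$ is a candidate. Replacing this candidate by the stored one with the same signature loses nothing inside $P_t\cup X_t$, and it preserves the number of cut edges at each vertex of $Q_t$. This proves the claim. In particular, a maximum cut is stored at the root.
\end{proof}

\subsection{Hamiltonian Cycle}

We combine the rank-based approach of Bodlaender et al.\ \cite{BCKN} with the use of alternating trails by Bergougnoux, Kant\'e and Kwon \cite{BKK}. We need the following theorem of Kotzig \cite{Kot}. If the edges of a connected multigraph are red and blue, and each vertex has equal red and blue degree, then there is a closed Euler trail that alternates in color. Loops are allowed and count twice.

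\begin{lemma}\label{lem:hc}
\HC{} can be solved in time $2^{O(k)}n^{O(d)}$.
\end{lemma}

\begin{proof}
Solutions are Hamiltonian cycles. A partial solution is a set $F\subseteq D$ that is a Hamiltonian cycle or forms disjoint paths. If a candidate is a Hamiltonian cycle we stop and answer yes. Every trace at the last stage is such a cycle, so it suffices to trim families of the second kind. We may assume that $U=P\cup X$ is nonempty, and we regard the vertices of $U$ missed by $F$ as paths of length zero.

Let $J_F$ be the multigraph on the cells that has, for each path of $F$, an edge joining the cells of its ends. The \emph{signature} of $F$ is the degree function of $J_F$. There are at most $3^{3k}(2n+1)^d$ signatures. Fix one, let $Z$ be the set of cells of positive degree, and fix $z\in Z$. For a multigraph $J$ on $Z$, define a vector $u(J)$ over $\mathrm{GF}(2)$, indexed by the sets $Y$ with $z\in Y\subseteq Z$. Its entry at $Y$ is $1$ if and only if no edge of $J$ leaves $Y$. If $J\cup J'$ has $c$ components, then $\langle u(J),u(J')\rangle=2^{c-1}\bmod2$. So this product is $1$ exactly when $J\cup J'$ is connected. Among the candidates with the given signature, keep a subfamily whose vectors $u(J_F)$ form a basis of the span of all their vectors. It has at most $2^{3k+d}$ members.

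Let $C$ be a Hamiltonian cycle whose trace is a candidate $F$. Cut $C\setminus F$ at the vertices of $U$ into \emph{links}, which have their ends in $U$ and their inner vertices outside $U$. Let $J$ be the multigraph on $Z$ with an edge for each link. Then $J$ has the same degrees as $J_F$, and $J_F\cup J$ is connected. By linearity, $J_{F'}\cup J$ is connected for some kept $F'$ with the same signature.

Take an Euler trail alternating between $J_{F'}$ and $J$. Replace its edges by the corresponding paths of $F'$ and links. Move each end of each link to the end of the neighboring path of $F'$, which lies in the same cell. By \eqref{eq:twin}, the moved links consist of edges of $E\setminus D$. We obtain a closed walk that visits every vertex exactly once, hence a Hamiltonian cycle. It has trace $F'$ and agrees with $C$ away from the stage.
\end{proof}

\subsection{Graph Coloring}

\begin{lemma}\label{lem:col}
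\GC{} can be solved in time $2^{O(k\log k)}n^{O(4^d)}$.
\end{lemma}

\begin{proof}
We try each number $q\le n$ of colors. Solutions are proper $q$-colorings, and partial solutions are $q$-colorings of $P\cup X$ that are proper on $D$. Our families are closed under permuting colors, and we store one member of each orbit. The \emph{type} of a color is the set of cells in which it occurs, and the \emph{signature} of a coloring is the multiset of the types. We keep one orbit per signature.

Suppose that a solution has a candidate $c$ as its trace. The kept orbit contains a coloring $c'$ in which every color has the same type as in $c$. In particular $c'=c$ on $X$. Recolor $P$ by $c'$. The result is proper on $D$. If an edge outside $D$ became monochromatic, replace each of its ends in $P$ by a vertex of the same class that had this color before. By \eqref{eq:twin} we get an edge that was already monochromatic, a contradiction. So the kept family is good.

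A signature is given by a partition of $X$, a set of classes for each part, and the multiplicities of the at most $2^d$ types that avoid $X$. So there are at most $(3k)^{3k}2^{3kd}(n+1)^{2^d}$ signatures. This is within the claimed bound, since $2^{kd}\le k^k+2^{d2^d}$.

At a join we cannot try all permutations of the colors, but one candidate per signature is enough. For two stored colorings, the identification of the colors used on $X$ is forced. Each class of a child lies inside a class of the joined stage. So the resulting signature is determined by how many other colors of each type at the first child are identified with colors of each type at the second. We generate one candidate for each of these at most $(n+1)^{4^d}$ tables.
\end{proof}

\subsection{Edge Dominating Set}

\begin{lemma}\label{lem:eds}
\EDS{} can be solved in time $2^{O(k)}n^{O(d)}$.
\end{lemma}

\begin{proof}
The minimum size of an edge dominating set equals that of a maximal matching \cite{YG}. So a solution is a pair $(C,M)$, of value $|M|$, where $M$ is a matching and $C=V(M)$ is a vertex cover. In a partial solution, $C\subseteq P\cup X$ covers $D$, and $M\subseteq D$ is a matching with $V(M)\subseteq C$. The \emph{signature} records $|C\cap K|$ and $|V(M)\cap K|$ for every cell $K$. We keep one candidate for each of the at most $3^{3k}(n+1)^{2d}$ signatures.

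Let $(C^*,M^*)$ be a solution with trace $(C,M)$, and let $(C',M')$ have the same signature. There is a permutation $\pi$ of $V$ that fixes $V\setminus P$ pointwise, preserves each class, and maps $C$ to $C'$ and $V(M)$ to $V(M')$. By \eqref{eq:twin} it is an automorphism of $G-D$. Hence $\pi(C^*)$ covers $E\setminus D$, and it covers $D$ because it contains $C'$. Moreover $M'\cup\pi(M^*\setminus D)$ is a matching with vertex set $\pi(C^*)$. This solution has the same value, has trace $(C',M')$, and agrees with $(C^*,M^*)$ away from the stage. At the last stage we return a smallest stored pair with $C=V(M)$.
\end{proof}

We run Theorem~\ref{thm:dec} with $k=2,3,\dots$ until it returns a decomposition, and then apply Lemmas~\ref{lem:mc}--\ref{lem:eds}. This gives the following.

\begin{theorem}\label{thm:alg}
Given a graph $G$ and $r\ge1$, let $k=\max\{2,\rmw_r(G)\}$. We can solve
\begin{itemize}
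\item \MC{} in time $2^{O(k)}n^{O(r)}$,
\item \HC{} and \EDS{} in time $2^{O(k)}n^{2^{O(r)}}$,
\item \GC{} in time $2^{O(k\log k)}n^{2^{2^{O(r)}}}$.
\end{itemize}
The hidden constants are absolute, and no decomposition is needed in the input.
\end{theorem}

\section{Graphs of bounded rank-matching-width}\label{sec:classes}

A graph has \emph{$\mathcal R_c$-treewidth} at most $k$ \cite{EGHK} if it has a vertex set $Y$ with two properties. Each component $C$ of $G[Y]$ has rank-width at most $c$ over $\mathrm{GF}(2)$. The \emph{torso}, obtained from $G-Y$ by turning each $N(C)$ into a clique, has treewidth at most $k$.

\begin{proposition}\label{prop:compare}
Let $r\ge1$.
\begin{enumerate}
\item $\rmw_r(G)\le\smw(G)\le\tw(G)+1$.
\item If $r\ge2^c$ and $G$ has $\mathcal R_c$-treewidth $k$, then $\rmw_r(G)\le k+1$.
\item If $G$ has clique-width at most $r$, then $\rmw_r(G)=0$. Conversely, the clique-width of $G$ is less than $2^{r+\rmw_r(G)+1}$.
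\end{enumerate}
\end{proposition}

\begin{proof}
A biclique has rank at most one, so $\rmc_r\le\sm$. The second inequality of the first item is from \cite{ST,Vat}.

For the second item take a binary tree decomposition of the torso of width $k$. After duplicating bags, we can assign each torso vertex to its own leaf whose bag contains it, and each component $C$ to its own leaf whose bag contains $N(C)$. Hang a rank decomposition of $C$ at that leaf, and discard unused nodes. For a node of the tree decomposition, its bag covers all edges of the cut. For a node inside the tree of $C$, deleting $N(C)$ leaves a cut with at most $2^c$ distinct rows.

For the third item, the cuts defined by an expression with $r$ labels have at most $r$ distinct rows. Conversely, deleting a vertex lowers the rank by at most one, and the rank over $\mathrm{GF}(2)$ is at most the rank over $\mathbb Q$. So $G$ has rank-width $w\le r+\rmw_r(G)$, and its clique-width is less than $2^{w+1}$ by \cite{OS}.
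\end{proof}

Since sm-width and $\mathcal R_c$-treewidth are incomparable \cite{EGHK}, the parameter $\rmw_{2^c}$ is strictly stronger than either. Theorem~\ref{thm:alg} thus extends the results of \cite{ST,Sae} and the three algorithms of \cite{EGHK}. It also shows that \EDS{} is FPT parameterized by $\mathcal R_c$-treewidth.

Under ETH, the dependence on $k$ in Theorem~\ref{thm:alg} is optimal for every fixed $r$, because it is optimal for treewidth \cite{LMS,Sae}. The factor $n^{O(r)}$ for \MC{} is optimal too, because there is no $f(r)n^{o(r)}$ algorithm for graphs of clique-width $r$ \cite{FGLS14}.

\section{A dichotomy for cut measures}\label{sec:dich}

We now show that \MC{} is hard for every cut measure not covered by Theorem~\ref{thm:alg}. There are three steps.
\begin{enumerate}
\item Such a measure must be small on one of five families of cuts.
\item Two of the families lead to NP-hardness at constant width.
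\item For the other three we prove hardness of an auxiliary problem and translate it to \MC.
\end{enumerate}

\subsection{Unavoidable cuts}

The \emph{matching} $M_\ell$, the \emph{anti-matching} $\co M_\ell$ and the \emph{half graph} $\Delta_\ell$ have sides $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$. The pair $a_ib_j$ is an edge when $i=j$, $i\neq j$ and $i\le j$, respectively. We call these three sequences the \emph{patterns}. A bipartite graph has \emph{type} $F$ if, apart from isolated vertices, it is an induced subgraph of a blow-up of $F$. The next lemma is known \cite{DOOV}, and we recall the argument.

\begin{lemma}\label{lem:ramsey}
For every $\ell$ there is an $r$ such that every bipartite graph of rank greater than $r$ contains $M_\ell$, $\co M_\ell$ or $\Delta_\ell$ as an induced subgraph.
\end{lemma}

\begin{proof}
Start with more than $r$ distinct rows. Repeatedly choose a column $b_i$ on which the remaining rows are not constant, choose a row $a_i$ with the minority value, and keep only the rows with the other value. This can be done at least $\lfloor\log_2 r\rfloor$ times. By Ramsey's theorem, $\ell+1$ of the indices have a common value $\alpha$ at all positions $(a_i,b_i)$, and a common value at all $(a_i,b_j)$ with $i<j$. The positions with $i>j$ have value $1-\alpha$. Each of the four possibilities contains one of the three graphs.
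\end{proof}

\begin{lemma}\label{lem:five}
Let $\phi$ be a cut measure such that no $\rmc_r$ is bounded by a function of $\phi$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\phi$ is bounded on all matchings.
\item[(b)] $\phi$ is bounded on all anti-matchings.
\item[(c)] For one of the patterns $(F_\ell)$ and every $\ell$, the measure $\phi$ is bounded on the graphs of type $F_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F_k=\{H:\phi(H)\le k\}$. If some $\mathcal F_k$ has unbounded rank, then by Lemma~\ref{lem:ramsey} it contains all matchings, all anti-matchings or all half graphs. The last case gives (c), since each blow-up of a half graph is an induced subgraph of a larger half graph.

Suppose that every $\mathcal F_k$ has bounded rank. Fix $\ell$, take $r$ from Lemma~\ref{lem:ramsey}, and take $k$ such that $\rmc_r$ is unbounded on $\mathcal F_k$. For some constant $d$, the graphs in $\mathcal F_k$ have at most $d$ twin classes, counted on both sides. Given $s$, choose $H\in\mathcal F_k$ with $\rmc_r(H)>ds$. After deleting the twin classes of size less than $s$, the rank still exceeds $r$. So $H$ contains the $s$-fold blow-up of $M_\ell$, $\co M_\ell$ or $\Delta_\ell$. One of the three occurs for infinitely many $s$, and then $\mathcal F_k$ contains all graphs of that type. One pattern does so for infinitely many $\ell$, which gives (c).
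\end{proof}

Let $H^{\circ}$ be obtained from a graph $H$ by replacing each edge $uv$ with a path $u,(u,v),(v,u),v$. For each $u\in V(H)$ take a caterpillar on $u$ followed by its neighbors in $H^\circ$, and combine these caterpillars arbitrarily. We call this the \emph{standard decomposition} of $H^\circ$. The edges of each cut form disjoint stars. They form a matching if the cut separates whole caterpillars.

\begin{lemma}\label{lem:np}
In cases (a) and (b), \MC{} is NP-hard on graphs of bounded $\phi$-width.
\end{lemma}

\begin{proof}
(a) \MC{} is NP-hard on graphs $H$ of maximum degree three \cite{Yan}, and passing to $H^\circ$ increases the maximum cut by $2|E(H)|$. Each cut of the standard decomposition is a matching or has at most three edges, so $\phi$ is bounded on these cuts.

(b) \textsc{Minimum Bisection} is NP-hard on cubic graphs \cite{BCLS}. Let $H$ be cubic with $\nu$ vertices. Form $R$ by replacing each vertex with a $K_4$, and each edge with an edge between the two cliques, so that the latter edges form a matching. Let $G$ be the complement of $R$. A set $S$ of size $2\nu+\delta$ cuts $4\nu^2-\delta^2-e(S)$ edges of $G$, where $e(S)$ counts the edges of $R$ leaving $S$.

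We claim that the minimum of $\delta^2+e(S)$ is the size of a minimum bisection of $H$. It is clearly at most that size. Conversely, let $S$ split $q$ cliques. By complementing, assume that $S$ contains at least as many whole cliques as $\co S$. Let $j\ge0$ be least such that $S$ contains at most $\nu/2+j$ whole cliques, so that $\delta^2\ge16j^2\ge3j$. Moving $j$ whole cliques out of $S$ and distributing the split ones gives a bisection of $H$. At most $3(j+q)$ matching edges become cut, whereas $S$ cuts at least $3q$ edges inside cliques. So the bisection has size at most $\delta^2+e(S)$, as claimed.

Take a branch decomposition of $G$ with a subtree for each $K_4$. In a cut between whole cliques, the non-edges form a matching. In a cut given by part of one clique, the rest of that clique is isolated, and the other non-edges again form a matching. So apart from isolated vertices, each cut is an induced subgraph of an anti-matching.
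\end{proof}

\subsection{Quadratic Selection}

An instance of \QS{} is a graph $\Gamma$ with, for each vertex $i$, a nonempty set $S_i$ of nonnegative integers and costs $p_i:S_i\to\frac12\mathbb Z$. All numbers are given in unary. We ask whether there are integers $\xi_i$ with $|\xi_i|\in S_i$ such that
\[
\Phi(\xi)=\sum_{ij\in E(\Gamma)}\xi_i\xi_j+\sum_i p_i(|\xi_i|)\le0 .
\]
Below we give $\Phi$ as a quadratic form. Its square terms are the costs, so only the mixed terms have to be compared with $\Gamma$.

\begin{lemma}\label{lem:qs}
For each pattern $(F_\ell)$, \QS{} is W[1]-hard parameterized by $\ell=|V(\Gamma)|$, even if $\Gamma$ comes with a branch decomposition whose cuts all have type $F_\ell$. For matchings and half graphs, $\Gamma$ can also be given with a proper $3$-coloring.
\end{lemma}

\begin{proof}
Take an instance of \textsc{Multicolored Clique} with vertices $1,\dots,\nu$ and parts $V_1,\dots,V_h$, with an edge between every two parts. Put $T=4\nu^3$ and $a_v=T+3\nu v^2+v\in[T,2T]$. The sum $a_u+a_v$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Take variables $x_i$ with $|x_i|\in\{a_v:v\in V_i\}$. For $i<j$ take a variable $x_{ij}$ with $|x_{ij}|\in\{a_u+a_v: uv\text{ is an edge between }V_i\text{ and }V_j\}$. Let
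\[
\Phi_0=\tfrac12\sum_{i<j}(x_i+x_j+x_{ij})^2 .
\]
If a summand vanishes, then $x_i$ and $x_j$ have the same sign and encode adjacent vertices. So $\Phi_0$ has a zero if and only if there is a multicolored clique. Add one more variable, absent from $\Phi_0$, that ranges over the integers of absolute value at most $2Th^2$. If $\Phi_0$ has a zero, it now has one at which the variables sum to $0$.

Rename the variables $x_1,\dots,x_g$, and let $B$ bound their absolute values. We can write
\[
\Phi_0=\sum_{uv\in E(\Gamma_0)}x_ux_v+\sum_u\theta_ux_u^2
\]
for a graph $\Gamma_0$ and nonnegative $\theta_u\in\frac12\mathbb Z$. Put $L=100g^3B^2$.

Each of the three constructions uses \emph{copies}, written $z_{uv}$ or $z_u$, with the same range as $x_u$. In each formula for $\Phi$, the first sum penalizes copies that differ from their originals. By the choice of $L$, a single such copy makes $\Phi$ positive. So we only need to evaluate $\Phi$ when all copies are correct.

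\emph{Matchings.} Let $\Gamma=\Gamma_0^\circ$, with the variable $Lx_u$ at $u$ and $-z_{uv}$ at $(u,v)$, and let
\[
\Phi=\sum_{(u,v)}\frac L2(x_u-z_{uv})^2+\sum_{uv\in E(\Gamma_0)}z_{uv}z_{vu}+\sum_u\theta_ux_u^2 .
\]
With correct copies, $\Phi=\Phi_0$. The graph $\Gamma$ is 3-colorable, and the cuts of its standard decomposition have type $M_\ell$.

\emph{Anti-matchings.} Let $\Gamma_1$ be the complement of $\Gamma_0$, let $d_u$ be the degree of $u$ in $\Gamma_1$, and let $\Gamma$ be the complement of $\Gamma_1^\circ$. Put the variable $(L-d_u)x_u$ at $u$ and $z_{uv}$ at $(u,v)$. Let $\Sigma$ be the sum of the variables at all vertices of $\Gamma$, and let
\[
\Phi=\sum_{(u,v)}\frac{L-d_u}2(x_u-z_{uv})^2+\frac{\Sigma^2}2-\sum_{uv\in E(\Gamma_1)}z_{uv}z_{vu}+\sum_u\Bigl(\theta_u-\frac12\Bigr)x_u^2 .
\]
The term $\Sigma^2/2$ contributes all mixed products, and the other terms cancel those along edges of $\Gamma_1^\circ$. With correct copies, $\Sigma=L\sum_u x_u$ and
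\[
\Phi=\Phi_0+\frac{L^2-1}2\Bigl(\sum_ux_u\Bigr)^2 .
\]
Use the standard decomposition of $\Gamma_1^\circ$. In each cut of $\Gamma$ the non-edges form disjoint stars, so the cut has type $\co M_\ell$.

\emph{Half graphs.} We let light intervals pass over heavy pairs that cancel, an idea related to the reduction for interval graphs in \cite{ABMR}. Take points $1,1',2,2',\dots,g,g'$ in this order, with the edges $uu'$. For each edge $uv$ of $\Gamma_0$ with $u<v$, add a vertex $e_{uv}$ adjacent to the points from $u'$ to $v$ inclusive. This graph $\Gamma$ is 3-colorable. Put the variable $Lx_u$ at $u$ and $-Lz_u$ at $u'$. At $e_{uv}$ put an integer variable $y_{uv}\in[-2B,2B]$. With $\tau_{uv}=\sum_{u<w\le v}x_w-\sum_{u\le w<v}z_w$, let
\[
\Phi=\sum_u\frac{L^2}2(x_u-z_u)^2+L\sum_{uv\in E(\Gamma_0)}\Bigl(y_{uv}\tau_{uv}+\frac{y_{uv}^2}2\Bigr)+L\sum_u\Bigl(\theta_u+\frac{\deg_{\Gamma_0}u}2\Bigr)x_u^2 .
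\]
With correct copies, $\tau_{uv}=x_v-x_u$. The best choice is then $y_{uv}=x_u-x_v$, and it gives $\Phi=L\Phi_0$.

Insert each $e_{uv}$ into the order between $v$ and $v'$, and take the caterpillar. In a prefix, only points have neighbors outside. Each outside vertex is adjacent to a final segment of the points in the prefix. So the neighborhoods are nested, and the cut has type $\Delta_\ell$.

In all three cases $\min\Phi\le0$ if and only if there is a multicolored clique. The numbers are polynomially bounded, and $\ell=O(h^4)$.
\end{proof}

\subsection{From selection to cuts}

Consider a graph with nonnegative vertex weights $w$. An assignment $\sigma$ of \emph{spins} $\pm1$ to the vertices has \emph{energy} $\sum_{uv\in E}w(u)w(v)\sigma(u)\sigma(v)$. The \emph{charge} of a vertex set is the sum of $w(v)\sigma(v)$ over the set. An unweighted graph with $e$ edges and minimum energy $\mathcal E$ has maximum cut $(e-\mathcal E)/2$.

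Fix an instance of \QS. Let $N\ge10$ be an integer bounding $\ell$, all $|S_i|+2$, and the absolute values of all numbers in the instance. We represent each vertex of $\Gamma$ by a gadget. As in \cite{FGLS14}, it relies on the fact that a large clique favors balanced cuts.

Let $S,p$ be the data at a vertex of $\Gamma$, and let $W\in\{N^8,N^{12},N^{16}\}$. Put $q(s)=p(s)-s^2/2+N^2\in[0,2N^2]$. List $S$ as $s_3,\dots,s_m$ so that $q$ is non-increasing, and put $s_1=s_2=s_3$, $q_j=q(s_j)$ and $q_{m+1}=0$. The \emph{selector} consists of a clique $b_0,\dots,b_m$ and vertices $c_3,\dots,c_m$, where $c_j$ is adjacent exactly to $b_1,\dots,b_j$. The weights are
\[
w(b_j)=W+\frac{s_j}2\ \ (j\ge1),\qquad w(b_0)=\sum_{j\ge1}w(b_j)-2W,\qquad w(c_j)=\frac{q_j-q_{j+1}}{2W}.
\]
Every $b_j$ has weight at least $W$. The $c_j$ have total weight at most $N^{-6}$, and the whole selector has weight at most $3NW$. Let $\beta$ be the charge of the clique. The selector \emph{selects} $\beta$ if exactly one of $b_1,\dots,b_m$ has the same spin as $b_0$.

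\begin{lemma}\label{lem:sel}
There is a number $\kappa$, computable in polynomial time, with the following properties.
\begin{enumerate}
\item The energy of the selector is at least $\kappa+\beta^2/2-N^2$. If it does not select, then $|\beta|\ge2W$.
\item The values that can be selected are the integers $\beta$ with $|\beta|\in S$. For any spins on the clique that select $\beta$, the least energy over the spins of the $c_j$ exceeds $\kappa+p(|\beta|)$ by an amount in $[0,N^{-5}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $\sigma(b_0)=1$, and let $I=\{j\ge1:\sigma(b_j)=1\}$. Then $\beta=2W(|I|-1)+\sum_{j\in I}s_j$. So $\beta=s_i$ if $I=\{i\}$, and $|\beta|\ge2W$ if $|I|\ne1$.

Let $T_j$ and $\beta_j$ be the weight and the charge of $\{b_1,\dots,b_j\}$, and put
\[
\kappa=N^2-\frac12\sum_{j\ge0}w(b_j)^2-\sum_{j\ge3}w(c_j)T_j .
\]
The energy equals
\[
\kappa-N^2+\frac{\beta^2}2+\sum_{j\ge3}w(c_j)\bigl(T_j+\sigma(c_j)\beta_j\bigr).
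\]
The last sum is nonnegative, which proves the first item.

Let $I=\{i\}$ and $j\ge3$. Then $\beta_j=-T_j$ for $j<i$, and $\beta_j=-T_j+2W+s_i\le0$ for $j\ge i$. So the minimum of the last sum is $(2W+s_i)q_i/(2W)$. The least energy is therefore $\kappa+p(s_i)+s_iq_i/(2W)$, and $0\le s_iq_i/(2W)\le N^{-5}$.
\end{proof}

\begin{lemma}\label{lem:hard}
For each pattern $(F_\ell)$, \MC{} is W[1]-hard parameterized by $\ell$ on graphs given with a branch decomposition whose cuts all have type $F_\ell$.
\end{lemma}

\begin{proof}
Take the instance from Lemma~\ref{lem:qs}. We build a weighted graph whose minimum energy is within $1/10$ of $K+\min\Phi$, for a known number $K$. Since $\Phi$ takes values in $\frac12\mathbb Z$, this energy decides the instance.

\emph{Matchings and half graphs.} Replace each vertex of $\Gamma$ of color $\chi\in\{1,2,3\}$ by its selector with $W=N^{4+4\chi}$. Join the selectors of adjacent vertices completely. Let $K$ be the sum of the numbers $\kappa$.

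We claim that at minimum energy every selector selects. Otherwise, among those that do not, take one with the largest $W$. Its neighbors with larger $W$ select, so their charges have absolute value at most $N+1$. Its other neighbors have smaller $W$, and hence weight at most $3W/N^3$ each. So the total charge of its neighbors has absolute value at most $W/10$. Since $|\beta|\ge2W$, the edges meeting this selector have energy at least
\[
\kappa+\beta^2/2-N^2-(|\beta|+1)W/10\ \ge\ \kappa+W^2 .
\]
Changing this selector alone so that it selects, we can lower this to at most $\kappa+N+1+(N+1)W/10$. This contradiction proves the claim.

When the selectors select values $\xi_i$, their charges are within $N^{-6}$ of these values. By Lemma~\ref{lem:sel}, the least energy for this selection is then within $1/10$ of $K+\Phi(\xi)$, as required.

\emph{Anti-matchings.} Here $\Gamma$ has no coloring with few colors, so we shield the selectors from each other. Use $W=N^8$ throughout. Attach to each $b_j$ a new vertex $f_j$, with $w(f_j)=s_j/2$ for $j\ge1$ and $w(f_0)=\sum_{j\ge1}s_j/2$. For adjacent vertices of $\Gamma$, join only their $f$-vertices completely.

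All $f$-vertices together have weight at most $N^3<W$. So at minimum energy we may assume that $\sigma(f_j)=-\sigma(b_j)$ everywhere. The edges $b_jf_j$ then contribute a constant, which we add to $K$. The edges between selectors have energy of absolute value at most $N^6$. If some selector does not select, the total energy is at least $K+2W^2-N^3-N^6$. Selecting everywhere achieves at most $K+N(N+1)+N^6$, which is smaller. So all selectors select. If a selector selects $\xi_i$, its $f$-vertices have charge $-\xi_i$. The least energy for the selection $\xi$ is again within $1/10$ of $K+\Phi(\xi)$.

\emph{Removing the weights.} All weights are multiples of $1/U$, where $U=4N^{16}$. Replace each vertex $v$ by a set of $Uw(v)$ twins. The energy is an affine function of the charge of each such set, so some optimal assignment is constant on each set. The minimum energy is therefore multiplied by $U^2$. The resulting graph $G$ has polynomial size.

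\emph{The decomposition.} In the order
\[
b_0,\ c_m,b_m,\ c_{m-1},b_{m-1},\ \dots,\ c_3,b_3,\ b_2,\ b_1
\]
each $b_j$ is adjacent to all earlier vertices of its selector, and each $c_j$ to none. Replace each leaf of the decomposition of $\Gamma$ by the caterpillar of this order. In the second construction, treat $\{b_j,f_j\}$ as one item of the caterpillar. Finally replace each weighted vertex by any tree on its twins.

A cut between whole selectors is, apart from isolated vertices, an induced subgraph of a blow-up of a cut of $\Gamma$. So it has type $F_\ell$. A set of twins is a module, and in the first construction so is every prefix of a caterpillar. The edges leaving a module form a biclique. In the second construction, the edges leaving an item or a prefix form at most two disjoint bicliques, one on $f$-vertices and one inside the selector. Such a cut has type $M_2\cong\co M_2$. Hence all cuts have type $F_\ell$.
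\end{proof}

\begin{theorem}\label{thm:dich}
Let $\phi$ be any cut measure. If some $\rmc_r$ is bounded by a function of $\phi$, then \MC, \GC, \HC{} and \EDS{} are FPT parameterized by $\phi$-width. Otherwise \MC{} is W[1]-hard parameterized by $\phi$-width. Hence, if FPT $\neq$ W[1], the following are equivalent:
\begin{enumerate}
\item \MC{} is FPT parameterized by $\phi$-width;
\item all four problems are FPT parameterized by $\phi$-width;
\item for some $r$, the parameter $\rmw_r$ is at least as strong as $\phi$-width.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rmc_r$ is bounded by a function of $\phi$, then item 3 holds. By Theorem~\ref{thm:alg}, item 3 implies item 2, which implies item 1. If there is no such $r$, apply Lemma~\ref{lem:five}. In cases (a) and (b), hardness follows from Lemma~\ref{lem:np}. In case (c), the graphs of Lemma~\ref{lem:hard} have $\phi$-width bounded by a function of $\ell$, so \MC{} is again W[1]-hard.
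\end{proof}

\subsection{Modular-width}

To \emph{substitute} graphs for the vertices of $\Gamma$ is to take their disjoint union and completely join those that correspond to adjacent vertices. For $\ell\ge2$, a graph has \emph{modular-width} at most $\ell$ if it can be built from single vertices by substitutions into graphs with at most $\ell$ vertices. Such a construction can be found in polynomial time; see \cite{GLO}.

In the first construction of Lemma~\ref{lem:hard}, each blown-up selector is a cograph, and $G$ arises by substituting these cographs into $\Gamma$.

\begin{corollary}
\MC{} is W[1]-hard parameterized by modular-width.
\end{corollary}

It is the only one of the four problems that is hard for this parameter.

\begin{proposition}
\EDS{} can be solved in time $2^{O(\ell^2)}n^{O(1)}$ on graphs of modular-width at most $\ell$.
\end{proposition}

\begin{proof}
For each graph $H$ in the construction we compute the set $T(H)$ of pairs $(a,x)$ such that $V(H)$ can be partitioned into an independent set of size $a$, the vertex set of a matching, and $x$ further vertices. By \cite{YG}, the answer is $(n-a)/2$ for the largest $a$ with $(a,0)\in T(G)$.

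Let $H$ arise by substituting graphs $H_i$ into $\Gamma$. Then $(a,x)\in T(H)$ if and only if there are pairs $(a_i,x_i)\in T(H_i)$ and integers $y_e\ge0$, for $e\in E(\Gamma)$, such that $\{i:a_i>0\}$ is independent in $\Gamma$ and
\[
\sum_{e\ni i}y_e\le x_i\ \text{ for all } i,\qquad \sum_ia_i=a,\qquad \sum_ix_i-2\sum_ey_e=x .
\]
Call an edge $e$ \emph{large} if $y_e\ge2$. Suppose that the large edges contain an even cycle, or two odd cycles in one component. Then they support a nonzero vector with entries in $\{0,\pm1,\pm2\}$ that sums to zero at each vertex. Add this vector to $y$ repeatedly until some edge is no longer large. All conditions are preserved. So we may assume that each component formed by the large edges has at most one cycle.

Guess the large edges, the values in $\{0,1\}$ on the other edges, and the set $\{i:a_i>0\}$. There are $2^{O(\ell^2)}$ choices. Treat the components separately. In a component with a cycle, try all values on one edge of the cycle, which leaves a tree. Process the tree from the leaves up, recording the value on the edge to the parent, the partial sum at the current vertex, and the contributions to $a$ and $x$. These numbers are $O(n)$ in absolute value, so this takes polynomial time. Finally combine the components by adding their contributions.
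\end{proof}

\section{Conclusions}\label{sec:concl}

Among the parameters defined by cut measures, the sequence $\rmw_1,\rmw_2,\dots$ marks exactly how far the four problems remain jointly FPT. Unless FPT $=$ W[1], there is no strongest such parameter. Indeed, if one $\rmw_r$ were at least as strong as all the others, then by Proposition~\ref{prop:compare} it would be bounded by a function of clique-width, and \MC{} would be FPT for clique-width.

The hard side of our dichotomy rests on \MC. Each of the other three problems may remain FPT for further cut measures, and we leave their individual classifications open. We also do not know the best dependence on $r$ in Theorem~\ref{thm:alg} for these three problems. In particular, can \HC{} and \EDS{} be solved in time $2^{O(k)}n^{O(r)}$?

\end{document}
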